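\documentclass[pra,onecolumn,amsmath,amssymb,aps]{revtex4-1}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Size limit for a mesoscopic supersolid of trapped dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact ground state of $N$ dipolar bosons in a two-dimensional harmonic trap is studied for arbitrary $N$ and arbitrary interaction strength $d$. Simulations of small clusters have found a condensate coexisting with spatial order. We prove that the \emph{number} of condensed particles is bounded uniformly in $N$: the largest eigenvalue of the one-body density matrix obeys $N_0\le 1+Cd^{-4}$ with a universal constant $C$. For $N\gg d^{-32/3}$ the correction to one decays faster than any power of $N$. At every fixed $d>0$ the bosons of a large cloud therefore obey the Pauli bound asymptotically. We also treat fragmented condensates. The total occupation in excess of two particles per natural orbital, maximized over $N$, is $d^{-4+o(1)}$ as $d\to0$, with matching upper and lower exponents. No crystalline order is assumed. The proof uses the unbalanced force that a removed dipole leaves on its neighbor.
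\end{abstract}

\maketitle

\section{Introduction}

Bose-Einstein condensation (BEC) of interacting particles is measured by the largest eigenvalue $N_0$ of the one-body density matrix \cite{PO}. For dilute trapped gases $N_0\sim N$ is a theorem \cite{LS}. Much less is known when correlations are strong. Strong repulsion alone does not keep $N_0$ bounded: for impenetrable bosons on a line it grows as $\sqrt N$ \cite{Forrester}.

Dipoles aligned perpendicular to a plane are a convenient system in which to study this question. They model indirect excitons, polar molecules and Rydberg atoms. Simulations show that the homogeneous system freezes at high density \cite{Buchler,Astra}.

In a trap, spatial order and coherence can appear together. Golomedov, Astrakharchik and Lozovik \cite{GAL} simulated $N=32$ dipoles at zero temperature. At interaction strength $d\sim100$ they found shells together with a condensate fraction of about $40\%$, and interpreted this state as a mesoscopic supersolid. Superfluid ordered clusters were also reported in Refs.~\cite{Pupillo,Boninsegni}, and Ref.~\cite{Boninsegni} notes that they are not expected to survive in the thermodynamic limit. The closest earlier work on the size dependence is that of Jain, Cinti and Boninsegni \cite{Jain}. They simulated up to $1000$ particles, and their condensate data, for $N\le200$, are consistent with the loss of BEC when the center of the trap freezes.

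Analytical treatments of trapped Wigner molecules use symmetry-broken trial states \cite{RYL} or the harmonic approximation at fixed $N$ \cite{Koscik,Cuestas}. For bulk solids, the idea that coherence requires vacancies or interstitials goes back to Penrose and Onsager \cite{PO} and was developed by Prokof'ev and Svistunov \cite{PS}. For hard-core bosons on a lattice, $N_0$ is at most one plus the number of empty sites \cite{TVS}. These arguments start from a lattice. A trapped cloud has a varying density and a free edge, and no lattice is given. The recently announced optimality of the classical triangular lattice \cite{OpenAI} concerns the bulk energy and does not supply one. We know of no earlier bound on $N_0$ for this system that is uniform in $N$.

Here we prove such a bound. For every $p\ge0$ there is a constant $C_p$ such that
\begin{equation}
N_0\le 1+C_p\,d^{-4}\left(1+Nd^{32/3}\right)^{-p}
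\qquad\text{for all } N\ge1,\ d>0 .
\label{main}
\end{equation}
This is much stronger than $N_0/N\to0$, because it excludes any growth of $N_0$ without bound, even a logarithmic one. We also show that the exponent $4$ is exact for the total population of multiply occupied orbitals.

The basic tool is the localization identity behind Agmon's estimates \cite{Agmon}. We combine it with quantum versions of the one-particle moves used for classical energy minimizers (see Ref.~\cite{HSV} for separation and covering estimates in an external field). The new ingredients are a definition of a vacancy through forces, which needs no lattice, and a count of such defects that is uniform in $N$.

Section~\ref{sec:model} introduces the model and two variational inequalities. Section~\ref{sec:BEC} bounds the occupation numbers by the number of defects. In Section~\ref{sec:results} we count the defects and prove the main theorem. Section~\ref{sec:conclusions} contains the conclusions.

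\section{Model system and analytical approach}\label{sec:model}

In oscillator units the Hamiltonian of Ref.~\cite{GAL} reads
\begin{equation}
\hat H=\frac12\sum_{i=1}^N\left(-\nabla_i^2+|\mathbf r_i|^2\right)+\sum_{i<j}\frac{d}{|\mathbf r_i-\mathbf r_j|^3},
\qquad \mathbf r_i\in\mathbb R^2 .
\label{H0}
\end{equation}
We set $\mathbf r_i=d\,x_i$ and multiply by $d^2$, which leaves the occupation numbers unchanged. With $r_{ij}=|x_i-x_j|$ and $\Omega=d^2$ this gives
\begin{equation}
H=-\frac12\sum_i\nabla_i^2+W,\qquad
W=\sum_iV_i+\sum_{i<j}r_{ij}^{-3},\qquad V_i=\frac12\Omega^2|x_i|^2 .
\end{equation}
Strong coupling now corresponds to distances much smaller than one. The case $N=1$ is trivial, so we take $N\ge2$.

We define $H$ by the form $\mathcal E[\Phi]=\int(\frac12|\nabla\Phi|^2+W|\Phi|^2)$, where $\nabla$ acts on all coordinates. The potential is nonnegative and confining. It is locally bounded outside the collision set, which is closed, has measure zero and has a connected complement. Hence $H$, considered without any symmetry constraint, has a unique normalized positive ground state $\Psi$ \cite{FS}. By uniqueness $\Psi$ is symmetric, so it is the bosonic ground state. Its energy $E$ is thus a lower bound for all trial functions, \emph{symmetric or not}. Brackets $\av{\cdot}$ denote averages with the probability density $\Psi^2$.

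For a real bounded Lipschitz function $\chi$, the Schr\"odinger equation gives
\begin{equation}
\mathcal E[\chi\Psi]-E\|\chi\Psi\|^2=\tfrac12\av{|\nabla\chi|^2}.
\label{IMS}
\end{equation}
Take $\chi=\min(1+W,B)^n$. Since $|\nabla W|\le C_{N,\Omega}(1+W)^{4/3}$, we get $\av{\chi^2(W-E)}\le C_{N,\Omega,n}\av{\chi^2(1+W)^{2/3}}$. Letting $B\to\infty$ shows that all moments of $W$ are finite.

Every function averaged below is bounded by a polynomial in $W$, and so are our test functions and their gradients. All averages are therefore finite. It suffices to derive the two inequalities of this section for $\chi$ with compact support away from collisions. The general case follows by cutting off large $W$ and using dominated convergence.

From now on $C$ and $c$ denote positive constants independent of $N$, $\Omega$ and the auxiliary length $s$. They may depend on the exponents in a statement. Configurations with tied distances have measure zero and are ignored.

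\subsection{Local variables}

For particle $j$ define the nearest-neighbor distance $a_j$ and the local spacing $\ell_j$ by
\begin{equation}
a_j=\min_{k\ne j}r_{jk},\qquad \ell_j=\min(a_j,\ell_*),\qquad \ell_*=\min(1,\Omega^{-2/5}).
\end{equation}
For a configuration with only one particle we set $\ell_j=\ell_*$. The interaction energy of the particle and the force on it are
\begin{equation}
U_j=\sum_{k\ne j}r_{jk}^{-3},\qquad
F_j=-\nabla_jW=-\Omega^2x_j+\sum_{k\ne j}f(x_j-x_k),\qquad f(v)=\frac{3v}{|v|^5}.
\end{equation}
We measure them in local units:
\begin{equation}
u_j=1+\ell_j^3U_j,\qquad \theta_j=\ell_j^{15/4}|F_j|,\qquad \Lambda_j=u_j+\theta_j .
\end{equation}
Since $\ell_j\le1$, $\ell_j\le r_{jk}$ and $\Omega^2\le\ell_j^{-5}$, every configuration satisfies
\begin{equation}
\Omega^2+\sum_{k\ne j}r_{jk}^{-5}\le u_j\ell_j^{-5},\qquad
\Omega^2|x_j|\le3\Lambda_j\ell_j^{-4}.
\label{local}
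\end{equation}

The discs with centers $x_k$ and radii $\ell_k/2$ are disjoint. For $k\neq j$, the points of the $k$th disc are at distances between $r_{jk}/2$ and $3r_{jk}/2$ from $x_j$. Integrating $|y-x_j|^{-q}$ over these discs gives the packing bound
\begin{equation}
\sum_{k\ne j}\left(\frac{\ell_k}{\ell_j}\right)^2\left(\frac{r_{jk}}{\ell_j}\right)^{-q}\le C\qquad(q>2).
\label{packing}
\end{equation}

A \emph{weight} for particle $j$ is a positive, locally Lipschitz function $w$ of $a_j$ with $|\dd\ln w/\dd\ln a_j|\le L$ for some $L$. It satisfies $|\nabla\ln w|\le\sqrt2L/\ell_j$. Powers of $\ell_j$ are weights, and so are products of weights. Constants will depend on $w$ only through $L$.

\subsection{Displacement of a dipole}

Let $h\in\mathbb R^2$, and let $\chi$ vanish unless $\ell_j\ge2|h|$. Translate $\chi\Psi$ by $h$ in the variable $x_j$. The norm and kinetic energy do not change. By Taylor's formula and Eq.~(\ref{local}), the potential changes by at most $-h\cdot F_j+C|h|^2u_j\ell_j^{-5}$. The translated function has energy at least $E\|\chi\Psi\|^2$, so Eq.~(\ref{IMS}) yields
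\begin{equation}
\av{\chi^2\left(h\cdot F_j-C|h|^2u_j\ell_j^{-5}\right)}\le\tfrac12\av{|\nabla\chi|^2}.
\label{shift}
\end{equation}

\subsection{Transfer of a dipole}

The second move takes particle $k$ from wherever it is and places it next to particle $j\ne k$. For a positive test function $\omega=\chi^2$ it gives
\begin{equation}
\av{\omega\,(U_k+V_k-V_j)}\le C\av{\omega\,u_j\ell_j^{-3}}+\tfrac18\av{\omega\,|\nabla\ln\omega|^2}.
\label{transfer}
\end{equation}

To prove this, let $X$ be the configuration without particle $k$, and let $\hat\ell$ be the local spacing of $j$ in $X$. Then $\ell_j\le\hat\ell\le\ell_*$ and $|\nabla\hat\ell|\le\sqrt2$. Fix a smooth, real, radial function $\zeta$ with $\int\zeta^2=1$, supported in $\frac14\le|y|\le\frac12$. The trial function is
\begin{equation}
\Phi=\Gamma(X)\,\zeta_X(x_k),\qquad
\Gamma(X)^2=\int\chi^2\Psi^2\,\dd x_k,\qquad
\zeta_X(y)=\frac1{\hat\ell}\,\zeta\!\left(\frac{y-x_j}{\hat\ell}\right).
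\end{equation}
It has the same norm and the same distribution of $X$ as $\chi\Psi$.

In the kinetic energy the cross term vanishes, because $\int\zeta_X^2\,\dd y=1$ for every $X$. The Cauchy-Schwarz inequality gives $\int|\nabla\Gamma|^2\le\int|\nabla(\chi\Psi)|^2$. The derivatives of $\zeta_X$ in all variables contribute at most $C\hat\ell^{-2}$.

The new trap energy of particle $k$ is at most $V_j+\Omega^2\hat\ell^2$, since $\zeta$ is radial. Its new interaction with $j$ is at most $64\hat\ell^{-3}$. Its interaction with all other particles is at most $8U_j$. Each of $\hat\ell^{-2}$, $\Omega^2\hat\ell^2$ and $\hat\ell^{-3}$ is at most $\ell_j^{-3}$. Therefore
\[
\mathcal E[\Phi]\le\mathcal E[\chi\Psi]+\av{\chi^2\left(V_j+Cu_j\ell_j^{-3}-V_k-U_k\right)}.
\]
Together with $\mathcal E[\Phi]\ge E\|\Phi\|^2$ and Eq.~(\ref{IMS}), this proves Eq.~(\ref{transfer}).

\section{Bose-Einstein condensate}\label{sec:BEC}

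The natural occupation numbers $N_0\ge N_1\ge\dots$ are the eigenvalues of
\begin{equation}
\rho(x,x')=N\int\Psi(x,X)\Psi(x',X)\,\dd X ,
\end{equation}
where $X$ contains $N-1$ positions. We have $\rho=T^*T$, where
\begin{equation}
(T\phi)(X)=\sqrt N\int\phi(x)\Psi(x,X)\,\dd x .
\end{equation}
Thus $\sqrt{N_0}=\|T\|$. We will show that this norm is small when the position of the removed particle can be read off from $X$.

Fix a length $0<s\le1$. In an $N$-particle configuration we use the following terms.
\begin{itemize}
\item Particle $k$ is \emph{balanced} if $|F_k|\le\frac18\ell_k^{-19/5}$.
\item Particle $k$ is an \emph{$s$-defect} if it is not balanced and $|F_k|>\frac18s^{-4}$.
\item Particle $i$ is \emph{$s$-anchored} if its nearest neighbor $z$ is balanced and $a_i\le\min(s,\ell_z^{19/20})$.
\end{itemize}
Let $D_s$ be the number of $s$-defects and $M_s$ the number of particles that are not $s$-anchored. For $s=1$ the conditions involving $s$ are automatic, so $D_1$ counts all unbalanced particles.

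\medskip\noindent\textbf{Proposition 1.} \emph{There is a decomposition $T=T_1+T_2$ with}
\begin{equation}
\|T_1\|^2\le1+\av{D_s},\qquad \Tr T_2^*T_2=\av{M_s}.
\label{decomp}
\end{equation}

\emph{Proof.} Given $X$, let $\mathcal A$ be the set of points $x$ that are $s$-anchored in $(x,X)$. Split it into sets $\mathcal A_z$ according to the nearest point $z\in X$. Define $T_1$ by restricting the $x$ integral to $\mathcal A$, and put $T_2=T-T_1$. The second relation in Eq.~(\ref{decomp}) follows from the symmetry of $\Psi$.

Call two points $x,x'$ \emph{close} if $|x-x'|<\frac12\min\{\dist(x,X),\dist(x',X)\}$. The key fact is:
\begin{quote}
$(*)$ If $x'\in\mathcal A_z$ and $z$ is not an $s$-defect in $(x,X)$, then $x$ and $x'$ are close.
\end{quote}
To see this, put $r=|x-z|$ and $r'=|x'-z|$, and let $\lambda$ be the local spacing of $z$ in $X$. Its spacing in $(x',X)$ is $\min(\lambda,r')$. Since $x'$ is anchored,
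\[
r'\le s,\qquad \lambda^{-19/5}\le r'^{-4},\qquad |F_z(x',X)|\le\tfrac18r'^{-4}.
\]
In $(x,X)$ we have either $|F_z|\le\frac18s^{-4}$ or $|F_z|\le\frac18\min(\lambda,r)^{-19/5}$. As $\lambda\le1$, both alternatives imply $|F_z(x,X)|\le\frac18\min(r,r')^{-4}$. Now subtract the two forces. The contributions of the trap and of $X$ cancel, leaving
\begin{equation}
|f(z-x)-f(z-x')|\le\tfrac14\min(r,r')^{-4}=\tfrac1{12}\max\{|f(z-x)|,|f(z-x')|\}.
\end{equation}
The inverse map $f^{-1}(y)=3^{1/4}y|y|^{-5/4}$ has a Jacobian matrix of norm $3^{1/4}|y|^{-5/4}$. Integrating along the segment between the two values of $f$ gives
\[
|x-x'|\le\tfrac1{12}\left(\tfrac{12}{11}\right)^{5/4}\min(r,r')\le\tfrac1{10}r' .
\]
Since $\dist(x',X)=r'$, this proves $(*)$. In particular, any two points of one set $\mathcal A_z$ are close.

We have
\[
|T_1\phi(X)|^2\le N\iint_{\mathcal A\times\mathcal A}|\phi(x)\phi(x')|\,\Psi(x,X)\Psi(x',X)\,\dd x\,\dd x' .
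\]
Closeness is a symmetric relation. By the inequality of arithmetic and geometric means, the close pairs contribute at most $\iint_{\rm close}|\phi(x')|^2\Psi(x,X)^2$ to the double integral.

Suppose $x\in\mathcal A_z$ and $x'\in\mathcal A_{z'}$ are not close. By $(*)$, $z'$ is an $s$-defect in $(x,X)$ and $z$ is an $s$-defect in $(x',X)$. Let $\alpha_{zz'}$ be the integral of $|\phi(x)|\Psi(x,X)$ over those $x\in\mathcal A_z$ for which $z'$ is an $s$-defect in $(x,X)$. The pairs that are not close contribute at most
\begin{align}
\sum_{z,z'}\alpha_{zz'}\alpha_{z'z}\le\sum_{z,z'}\alpha_{zz'}^2
&\le\sum_z\int_{\mathcal A_z}|\phi(x')|^2\,\dd x'\int_{\mathcal A_z}D_s(x,X)\Psi(x,X)^2\,\dd x\nonumber\\
&\le\iint_{\rm close}|\phi(x')|^2D_s(x,X)\Psi(x,X)^2\,\dd x\,\dd x' .
\end{align}
Adding the two contributions, integrating over $X$ and using symmetry, we obtain
\begin{equation}
\|T_1\phi\|^2\le\int|\phi(x')|^2\av{(1+D_s)\,\#\{i:|x_i-x'|<a_i/2\}}\dd x' .
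\end{equation}
The discs of radius $a_i/2$ around the particles are disjoint, so the last count is at most one. $\square$

\section{Results}\label{sec:results}

We first estimate the number of defects, and then turn to the condensate.

\subsection{Structural properties}

The natural force between neighbors is $\ell_j^{-4}$. The first lemma shows that the net force has only the zero-point size $\ell_j^{-15/4}$.

\medskip\noindent\textbf{Lemma 1.} \emph{For every weight $w$ and every $n\ge3$, $\av{w\Lambda_j^n}\le C\av{wu_j^n}$.}

\emph{Proof.} Fix a nonzero Lipschitz function $\eta$ supported in $[1,2]$. Let $e$ be one of the four unit vectors along the axes, and let $0<s\le1$. In Eq.~(\ref{shift}) take
\[
h=\tfrac12s^{5/4}e,\qquad \chi=\eta(\ell_j/s)\,w^{1/2}g_+^{(n-1)/2},\qquad g=s^{15/4}\,e\cdot F_j ,
\]
where $g_+=\max(g,0)$. On the support of $\chi$ we have $2|h|\le s\le\ell_j\le2s$ and $|g|\le\theta_j$. There the bracket in Eq.~(\ref{shift}) is at least $s^{-5/2}(g/2-Cu_j)$. Equation~(\ref{local}) gives $|\nabla g|\le Cu_js^{-5/4}$. The gradients of $\eta(\ell_j/s)$ and $\ln w$ are at most $C/s\le Cs^{-5/4}$. Hence
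\[
\av{\eta(\ell_j/s)^2\,w\,g_+^n}\le C\av{\mathbf 1_{\{s\le\ell_j\le2s\}}\,w\left(u_j\theta_j^{n-1}+u_j^2\theta_j^{n-3}\right)}.
\]
Sum over $e$ and integrate with the measure $\dd s/s$. Using $u_j\ge1$, we find
\[
\av{w\theta_j^n}\le C\av{w\left(u_j\theta_j^{n-1}+u_j^3\theta_j^{n-3}\right)}.
\]
Young's inequality completes the proof. $\square$

\medskip
Next we show that a particle is unlikely to have much denser regions around it. Define
\begin{equation}
t_{jk}=\left(\frac{\ell_j}{\ell_k}\right)^3\left(\frac{\ell_j}{r_{jk}}\right)^{5/4},\qquad
\xi_j=\max\Big(1,\max_{k\ne j}t_{jk}\Big).
\end{equation}

\noindent\textbf{Lemma 2.} \emph{For every weight $w$ and every $n\ge0$, $\av{w(\xi_j^n+\Lambda_j^n)}\le C\av{w}$.}

\emph{Proof.} Fix $j$. Write $\sigma_k=r_{jk}/\ell_j\ge1$ and $\kappa_k=(\ell_j/\ell_k)^3=t_{jk}\sigma_k^{5/4}$. Insert $1=(\ell_k/\ell_j)^2\kappa_k^{2/3}$ into $\ell_j^3U_j=\sum_k\sigma_k^{-3}$ and apply Eq.~(\ref{packing}) with $q=13/6$. This gives
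\begin{equation}
u_j\le C\xi_j^{2/3}.
\label{uxi}
\end{equation}

Take $n\ge15$ and $\omega=w\ell_j^3t_{jk}^n$ in Eq.~(\ref{transfer}). We use three bounds:
\begin{align*}
\tfrac18|\nabla\ln\omega|^2&\le C(\ell_j^{-2}+\ell_k^{-2})\le\tfrac12\ell_k^{-3}+C\ell_j^{-3},\\
U_k&\ge\ell_k^{-3}-\ell_*^{-3}\ge\ell_k^{-3}-\ell_j^{-3},\\
V_k-V_j&\ge-\Omega^2|x_j|\,r_{jk}\ge-3\Lambda_j\sigma_k\ell_j^{-3}.
\end{align*}
The last one follows from convexity of the trap and Eq.~(\ref{local}). After summing over $k\ne j$ we get, for some constant $C_1$,
\begin{equation}
\Big\langle w\sum_kt_{jk}^n\left(\kappa_k-C_1\Lambda_j\sigma_k\right)\Big\rangle\le0 .
\label{sumk}
\end{equation}

Let $\mathcal K$ be the set of $k$ with $\kappa_k\le2C_1\Lambda_j\sigma_k$. For $k\notin\mathcal K$ the summand is at least $\frac12t_{jk}^{n+1}$. For $k\in\mathcal K$ we have
\[
t_{jk}\le C\Lambda_j\sigma_k^{-1/4},\qquad 1\le C(\ell_k/\ell_j)^2(\Lambda_j\sigma_k)^{2/3}.
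\]
Since $n/4-5/3>2$, the packing bound gives
\[
\sum_{k\in\mathcal K}t_{jk}^n\Lambda_j\sigma_k\le C\Lambda_j^{n+5/3}\sum_k(\ell_k/\ell_j)^2\sigma_k^{5/3-n/4}\le C\Lambda_j^{n+2}.
\]
Also $\xi_j^{n+1}\le\sum_{k\notin\mathcal K}t_{jk}^{n+1}+C\Lambda_j^{n+1}$. Equation~(\ref{sumk}), Lemma~1 and Eq.~(\ref{uxi}) now yield
\[
\av{w\xi_j^{n+1}}\le C\av{w\Lambda_j^{n+2}}\le C\av{w\xi_j^{2(n+2)/3}}.
\]
The exponent on the right is smaller than $n+1$, so H\"older's inequality gives $\av{w\xi_j^{n+1}}\le C\av w$. Lower moments follow because $\xi_j\ge1$. The bound for $\Lambda_j$ follows from Lemma~1 and Eq.~(\ref{uxi}). $\square$

\medskip
The independence of $N$ comes from the next estimate. Let $\mathcal N(s)$ be the mean number of particles with $\ell_j\ge s$.

\medskip\noindent\textbf{Lemma 3.} \emph{For $0<s\le\ell_*$, $\mathcal N(s)\le C\Omega^{-2}s^{-5}$.}

\emph{Proof.} If there were many such particles, they would occupy very different heights in the trap, and moving an outer one inward would lower the energy. To use this, put
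\[
m_j=\min(1,\ell_j/s),\qquad b_j=m_j^{10},\qquad S=\sum_jb_j,\qquad
\omega_{jk}=\frac{b_jb_k}{S}\,\frac1{1+e^{-(|x_k|-|x_j|)/s}} .
\]
Then $\sum_k\omega_{jk}\le b_j$ and $\sum_j\omega_{jk}\le b_k$. By convexity, $|\nabla\ln S|^2\le CS^{-1}\sum_lb_l\ell_l^{-2}$. Hence
\[
\sum_{j\ne k}\omega_{jk}|\nabla\ln\omega_{jk}|^2\le C\sum_jb_j(\ell_j^{-2}+s^{-2}).
\]
Sum Eq.~(\ref{transfer}) over $j\ne k$ and drop $U_k\ge0$. With $J=\sum_{j,k}\omega_{jk}(V_k-V_j)$ we obtain
\begin{equation}
\av J\le C\sum_j\av{b_j\left(u_j\ell_j^{-3}+s^{-2}\right)}.
\label{Jup}
\end{equation}
Symmetrizing in $j$ and $k$ shows that $J$ is a sum of nonnegative terms:
\[
J=\frac1{2S}\sum_{j,k}b_jb_k\,|V_k-V_j|\tanh\frac{\big||x_k|-|x_j|\big|}{2s}.
\]

Fix $j$ and $\tau>0$. Consider the particles $k$ with $\big||x_k|-|x_j|\big|\le s$ or $|V_k-V_j|\le\tau$. The discs of radius $sm_k/2$ around them are disjoint and lie in the region
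\[
\big||y|^2-|x_j|^2\big|\le3\left(\tau\Omega^{-2}+s|x_j|+s^2\right).
\]
Comparing areas and using $b_k\le m_k^2$, the sum of $b_k$ over these particles is at most $24s^{-2}(\tau\Omega^{-2}+s|x_j|+s^2)$. Choose $\tau=\Omega^2s^2S/48$. The remaining particles then have total $b_k$ at least $S/2-24(1+|x_j|/s)$. For each of them $|V_k-V_j|>\tau$ and the hyperbolic tangent exceeds $\tanh\frac12$. Therefore
\begin{equation}
J\ge c\,\Omega^2s^2S^2-C\sum_jb_j\left(s\,\Omega^2|x_j|+\Omega^2s^2\right).
\label{Jlow}
\end{equation}

Combine Eqs.~(\ref{Jup}) and (\ref{Jlow}), using Eq.~(\ref{local}), $\ell_j\ge sm_j$ and $\Omega^2s^5\le1$. The function $m_j^6$ is a weight with $L=6$, so Lemma~2 gives
\begin{equation}
\Omega^2s^5\av{S^2}\le C\sum_j\av{\Lambda_jm_j^6}\le C\sum_j\av{m_j^6}=6Cs^{-6}\int_0^st^5\mathcal N(t)\,\dd t .
\end{equation}
Let $\Sigma=\sup_{0<s\le\ell_*}\Omega^2s^5\mathcal N(s)$. It is finite, since $\mathcal N\le N$. The right side above is at most $C\Sigma\,\Omega^{-2}s^{-5}$, and $\mathcal N(s)^2\le\av{S^2}$. Thus $\Sigma^2\le C\Sigma$, that is, $\Sigma\le C$. $\square$

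\medskip
In a large cloud even the edge is compressed. To quantify this, define
\begin{equation}
Z_q=\sum_j\av{\ell_j^q},\qquad G=N^{3/5}\Omega^{16/5}=\left(Nd^{32/3}\right)^{3/5},\qquad
\nu_j=\frac{\min(a_j,1)}{\ell_j}\ge1 .
\end{equation}
Note that $\nu_j$ is a weight.

\medskip\noindent\textbf{Lemma 4.} \emph{For integers $p,q,n\ge0$,}
\begin{equation}
Z_{6+8p}\le C\Omega^{-2}(1+G)^{-p},\qquad \av{\ell_j^q\nu_j^n}\le C\av{\ell_j^q}.
\label{Zbound}
\end{equation}

\emph{Proof.} Put $\varepsilon_j=V_j+(N-1)^{-1}\sum_{k\ne j}(U_k+V_k)$. Take $\omega=w$ in Eq.~(\ref{transfer}) and average over $k$. This gives $\av{w\varepsilon_j}\le\av{w(2V_j+Cu_j\ell_j^{-3})}$. By Eq.~(\ref{local}), $\Omega^2V_j\le C\Lambda_j^2\ell_j^{-8}$, and $\Omega^2\ell_j^{-3}\le\ell_j^{-8}$. Lemma~2 then yields
\[
\Omega^2\av{w\varepsilon_j}\le C\av{w\ell_j^{-8}}.
\]

We now bound $\varepsilon_j$ from below in every configuration. At least $(N-1)/2$ particles $k\ne j$ have $U_k+V_k\le2\varepsilon_j$. They lie, together with $x_j$, in the disc of radius $R=2\sqrt{\varepsilon_j}/\Omega$ about the origin. Each has $a_k\ge\delta=(2\varepsilon_j)^{-1/3}$. It follows that $a_j\le2R$ and $\delta\le2R$, and a comparison of areas gives $(N-1)/2\le16R^2/\delta^2$. These bounds imply $\Omega^2\varepsilon_j\ge c(G+\Omega^4a_j^2)$. Hence
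\begin{equation}
\av{w\left(G+\Omega^4a_j^2\right)}\le C\av{w\ell_j^{-8}}.
\label{edge}
\end{equation}

With $w=\ell_j^{q+8}$ and the trivial bound $Z_{q+8}\le Z_q$, we get $Z_{q+8}\le C(1+G)^{-1}Z_q$. Lemma~3 gives $Z_6=6\int_0^{\ell_*}t^5\mathcal N(t)\,\dd t\le C\Omega^{-2}$. This proves the first claim.

If $\nu_j>1$, then $\ell_j=\Omega^{-2/5}$. Thus $\nu_j^2\le1+\Omega^4a_j^2\ell_j^8$ in every configuration. Equation~(\ref{edge}) with $w=\ell_j^{q+8}\nu_j^n$ gives $\av{\ell_j^q\nu_j^{n+2}}\le C\av{\ell_j^q\nu_j^n}$. Induction and $\nu_j\ge1$ prove the second claim. $\square$

\medskip\noindent\textbf{Proposition 2.} \emph{For every integer $q\ge6$ and $0<s\le1$,}
\begin{equation}
\av{D_s}\le Cs^qZ_q,\qquad \av{M_1}\le CZ_q .
\end{equation}

\emph{Proof.} An $s$-defect $k$ satisfies
\[
8\theta_k>\max\left(\ell_k^{-1/20},\,s^{-4}\ell_k^{15/4}\right)\ge(s\ell_k)^{-1/100}.
\]
For the last step take the geometric mean with powers $99/100$ and $1/100$, and use $s,\ell_k\le1$. The indicator of this event is at most $(8\theta_k)^{100q}(s\ell_k)^q$. Lemma~2 with $w=\ell_k^q$ proves the first bound.

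In the plane a particle is the nearest neighbor of at most six others. So at most $6D_1$ particles have an unbalanced nearest neighbor. Any other particle $i$ counted by $M_1$ has $a_i>\ell_z^{19/20}$, where $z$ is its nearest neighbor. We claim that then
\[
\ell_i\nu_i^{39}\xi_i^{19}\ge1 .
\]
If $a_i\ge1$, this follows from $\ell_i\nu_i=1$. Otherwise $a_i=\ell_i\nu_i$. The inequality $t_{iz}\le\xi_i$ then gives $\ell_z\ge\ell_i/(\xi_i\nu_i)$, and the claim follows from $a_i^{20}>\ell_z^{19}$. By Lemmas~2 and 4, this event has probability at most $\av{\ell_i^q\nu_i^{39q}\xi_i^{19q}}\le C\av{\ell_i^q}$. $\square$

\medskip
To summarize, the mean number of particles that are unbalanced or not anchored is at most $Cd^{-4}(1+G)^{-p}$, however large the cloud is.

\subsection{Bose-Einstein condensation and mesoscopic supersolid}

A condensate could also be spread over many orbitals. To include this possibility, define
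\begin{equation}
Q(N,d)=\sum_{i\ge0}(N_i-2)_+ .
\end{equation}
Any $n$ orthonormal orbitals together hold at most $2n+Q$ particles on average.

\medskip\noindent\textbf{Theorem.} \emph{The ground state of the Hamiltonian (\ref{H0}) has the following properties.}

\emph{(a) For every $p\ge0$ there is a constant $C_p$ such that Eq.~(\ref{main}) holds for all $N$ and $d$. In particular,}
\begin{equation}
\sup_NN_0\le1+C_0d^{-4},\qquad \limsup_{N\to\infty}N_0\le1\quad\text{for every }d>0 .
\end{equation}

\emph{(b) There are $c,d_0>0$, and for every $\epsilon>0$ a constant $C_\epsilon$, such that}
\begin{equation}
c\,d^{-4}\le\sup_NQ(N,d)\le C_\epsilon\,d^{-4-\epsilon}\qquad(0<d\le d_0).
\label{capacity}
\end{equation}

\emph{Proof of (a).} Take $s=1$ and an integer $p'\ge2$. By Proposition~2 and Lemma~4, both $\av{D_1}$ and $\av{M_1}$ are at most $\beta=C\Omega^{-2}(1+G)^{-p'}$. Proposition~1 gives $\sqrt{N_0}\le\sqrt{1+\beta}+\sqrt\beta$, and so
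\[
N_0\le1+4\beta+2\sqrt\beta .
\]
Since $\Omega\le1+\Omega^{16/5}\le1+G$, we have $\sqrt\beta\le C\Omega^{-2}(1+G)^{1-p'/2}$. Finally $\Omega^{-2}=d^{-4}$ and $1+G\ge(1+Nd^{32/3})^{3/5}$. Choosing $p'\ge2+10p/3$ proves Eq.~(\ref{main}).

\medskip
\emph{Proof of (b), upper bound.} Let $d\le1$, so that $\ell_*=1$, and let $q\ge6$. Proposition~2 and $Z_q\le Z_6$ give $\av{D_s}\le Cs^q\Omega^{-2}$. Choose $s=c\,\Omega^{2/q}$ with $c\le1$ so small that $\av{D_s}\le\frac12$. By Proposition~1,
\[
\rho\le\tfrac43T_1^*T_1+4T_2^*T_2\le2+4T_2^*T_2 .
\]
Taking the trace over the eigenspaces of $\rho$ with $N_i>2$ gives $Q\le4\av{M_s}$. Moreover, by Proposition~2 and Lemma~3,
\[
\av{M_s}\le\av{M_1}+\mathcal N(s)\le C\Omega^{-2}s^{-5}\le Cd^{-4-20/q}.
\]
It remains to take $q\ge20/\epsilon$.

\medskip
\emph{Proof of (b), lower bound.} The one-particle oscillator $H_0$ has levels $n\Omega$ of multiplicity $n$. Hence $\Tr(\mu-H_0)_+\le\mu^3/\Omega^2$ for $\mu\ge0$. The operator $\rho'=\min(\rho,2)$ has trace $N-Q$, and
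\[
E\ge\Tr H_0\rho'\ge\mu(N-Q)-2\mu^3/\Omega^2 .
\]
Choosing $\mu=\frac12\Omega\sqrt{N-Q}$ gives
\begin{equation}
E\ge\tfrac14\Omega\,(N-Q)^{3/2}.
\label{Elow}
\end{equation}

For an upper bound on $E$, fix $m=2\times10^4$. The Dirichlet ground state of $m$ free particles in the unit square has energy $\pi^2m<10m$. The collision set has codimension two, so logarithmic cutoffs remove it at an arbitrarily small cost in kinetic energy. There is therefore a smooth normalized $m$-particle function with kinetic energy at most $10m$ whose support is compact and avoids both the walls and the collisions.

Scale this function to a square of side $\Delta$. Take the product of its copies over a $K\times K$ array of squares centered in the trap, so that $N=mK^2$. On the support all distances are at least a fixed multiple of $\Delta$, and $r^{-3}$ is summable over a planar lattice. Thus, with a constant $C_2\ge1$ independent of $K$ and $\Delta$,
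\[
E/N\le10\Delta^{-2}+\tfrac14\Omega^2K^2\Delta^2+C_2\Delta^{-3}.
\]
Choose $K=\lfloor C_2^{-2}\Omega^{-1}\rfloor$, which is at least one for $d\le d_0=1/C_2$, and $\Delta^{-2}=\Omega K$. Then $E\le12\Omega KN=12\,\Omega N^{3/2}m^{-1/2}$. Comparison with Eq.~(\ref{Elow}) gives
\[
(N-Q)^{3/2}\le48\,m^{-1/2}N^{3/2}<(N/2)^{3/2}.
\]
Hence $Q\ge N/2\ge c\,d^{-4}$. $\square$

\medskip
For the mesoscopic supersolid the consequence is direct. A condensate fraction $n_0=N_0/N$ is possible only if
\begin{equation}
N\le\frac{1+C_0d^{-4}}{n_0}.
\end{equation}
Above a value of $d$ that does not depend on $N$, no orbital of any cluster holds more than two particles. The same is true at every $d>0$ once $N$ is large enough.

The two exponents have a simple interpretation, which is heuristic and was not used in the proof. In the units of Sec.~\ref{sec:model}, the system is fluid where the local chemical potential is below a value of order one. In a two-dimensional harmonic trap this rim has an area of order $\Omega^{-2}$, whatever its radius. It therefore holds of order $d^{-4}$ particles. Its width is of order $G^{-1/2}$. For $N\gg d^{-32/3}$ the width falls below the interparticle distance, and the edge freezes as well.

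\section{Conclusions}\label{sec:conclusions}

We have proved that the ground-state condensate of two-dimensional dipoles in a harmonic trap contains at most $1+Cd^{-4}$ particles, for every $N$ and $d$. At fixed $d$ the bound improves to $1+o(1)$ as $N\to\infty$, with a correction smaller than any inverse power of $N$. The largest possible excess population of multiply occupied orbitals is $d^{-4+o(1)}$ as $d\to0$. The coexistence of order and condensation proposed in Ref.~\cite{GAL} is thus necessarily mesoscopic: at a given interaction strength, adding particles cannot produce a macroscopic condensate, a fragmented one, or a quasi-condensate with unbounded occupation.

Some questions remain open. Our constants are not evaluated, so the theorem neither confirms nor contradicts the value of $40\%$ reported for $N=32$ and $d\sim100$. The exponent $4$ is proved optimal for $Q$, but we have no matching lower bound for $N_0$ alone. We have also not proved that the exponent $32/3$ is optimal. Finally, the structural estimates establish local mechanical equilibrium of the dipoles, but do not determine the shell structure or the lattice they form.

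\end{document}
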